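# A short proof of the Fuk–Nagaev and Rosenthal inequalities for heavy-tailed random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jirak, Minsker, Shen and Wahl proved Fuk–Nagaev and Rosenthal inequalities for sums of independent random matrices, with the effective rank in place of the dimension. We give a short proof of both theorems, with explicit constants and a stronger tail bound. Beyond elementary probability and linear algebra, the only result we quote is the Golden–Thompson inequality. The large summands are handled by the triangle inequality and a count of pairs. This count gives both the squared polynomial term in the tail bound and the factor $p/\log p$.

## 1. Introduction

Let $W_1,\dots,W_n$ be independent, centered, self-adjoint random matrices in $\mathbb C^{d\times d}$, and let $\|\cdot\|$ be the operator norm. Put

$$
S=\sum_k W_k,\qquad M=\max_k\|W_k\|,\qquad m=\mathbb EM,\qquad c_p=\frac{p}{\log(ep)} .
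$$

Throughout, $p\ge1$, so that $c_p\ge1$. We assume $m>0$, since otherwise $S=0$. For a random variable or random matrix $Z$ we write $\|Z\|_p=(\mathbb E\|Z\|^p)^{1/p}$. We also write $\|M\|_{\psi_1}=\inf\{a>0:\mathbb Ee^{M/a}\le2\}$.

For $0<U\le\infty$, call a matrix $V$ a *variance bound at level $U$* if

$$
V\succeq\sum_k\mathbb E\big[W_k^2\,\mathbf 1\{\|W_k\|\le U\}\big].
$$

The smaller $U$ is, the weaker this condition. Given $V$, set $\sigma^2=\|V\|$ and let $r=\operatorname{tr}V/\|V\|\ge1$ be its effective rank, with $r=1$ if $V=0$. Finally, let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the $W_k$, and put

$$
R_p(U)=\inf\Big\{s>0:\ \mathbb P\Big(\Big\|\sum_k\varepsilon_kW_k\mathbf 1\{\|W_k\|>U\}\Big\|>\frac s2\Big)\le\frac{3^{-p}}8\Big\}.
$$

### Known results

The following are the two main theorems of Jirak, Minsker, Shen and Wahl [JMSW, Theorems 2.1 and 2.2]. Here $K$ is an unspecified absolute constant.

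**Theorem A.** *If $V\succeq\sum_k\mathbb EW_k^2$, $p\ge2$ and $t\ge4\sigma\vee32m$, then*

$$
\mathbb P(\|S\|>12t)\le128\,r\exp\Big(-\frac{t^2}{8(\sigma^2+4tm)}\Big)+4\,\mathbb P(M\ge t)+\Big(\frac{Kc_p\|M\|_p}{t}\Big)^{2p}.
$$

**Theorem B.** *If $V$ is a variance bound at level $24m$, $p\ge1$ and $q=p\vee\log r$, then*

$$
\begin{aligned}
\|S\|_p&\le K\big(\sigma\sqrt q+qm+c_p\|M\|_p\big),\\
\|S\|_p&\le K\big(\sigma\sqrt q+m\log r+p\|M\|_{\psi_1}\big),\\
\|S\|_p&\le K\big(\sigma\sqrt q+qm+\|M\|_p+R_p(24m)\big).
\end{aligned}
$$

These results sharpen the matrix Rosenthal inequality of Chen, Gittens and Tropp [CGT] and extend the subexponential bound of Klochkov and Zhivotovskiy [KZ]. The proof in [JMSW], the only one I know of, combines the following tools:

- symmetrization, for probabilities and for moments;
- the Hoffmann-Jørgensen tail and moment inequalities [HJ], [LT, Propositions 6.7 and 6.8];
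- Talagrand's $L_p$ inequality with constant $p/\log p$ for sums in Banach spaces, and its $\psi_1$ counterpart [Ta], [LT, Theorems 6.20 and 6.21];
- the effective-rank Bernstein inequality of Minsker [Mi] and Tropp [Tr], which rests on Lieb's concavity theorem.

Two later papers are closely related. Martinez-Taboada and Ramdas [MR] simplify and sharpen the light-tailed effective-rank inequalities, and their Bernstein bound also uses Lieb's theorem. Peng, Xin and Zhang [PXZ] prove Rosenthal inequalities for matrix martingales by a good-$\lambda$ argument. In their bounds the logarithmic dimension factor multiplies $\|M\|_p$ rather than $m$.

### What is new

We prove the following two theorems without quoting any of the tools listed above.

**Theorem 1.** *Let $V$ be a variance bound at level $2m$. For all $t>0$ and $p\ge1$,*

$$
\mathbb P(\|S\|>3t)\le3r\exp\Big(-\frac{t^2}{8(\sigma^2+4tm)}\Big)+\mathbb P(M>t)+\Big(\frac{12c_p\|M\|_p}{t}\Big)^{2p}.
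$$

**Theorem 2.** *Let $V$ be a variance bound at a finite level $U\ge2m$. Let $p\ge1$ and $\ell=p+\log(3r)$. Then*

$$
\|S\|_p\le\sigma\sqrt{8\ell}+4U\ell+2m+\min\Big\{7c_p\|M\|_p,\ \ ep\|M\|_{\psi_1},\ \ 3\|M\|_p+\tfrac32R_p(U)\Big\}.
$$

Theorem 1 implies Theorem A term by term. It replaces the constants $12,128,4$ by $3,3,1$, needs only a truncated variance, and holds for all $t>0$ and $p\ge1$.

Theorem 2 with $U=24m$ implies all three parts of Theorem B, because $\ell\le4q$. For the second part, also use $\ell\le\log r+3p$ and $m\le\|M\|_{\psi_1}$. The last inequality follows from $1+y\le e^y$.

The main simplification concerns the summands of norm above $2m$. With probability at least $1/2$ there are none, and their expected number is at most one. No cancellation among them is needed, so we simply add their norms. Once the largest norm is removed, the rest of this scalar sum has $2p$ moments whenever $M$ has $p$ (Lemma 3). For Theorem A and the first part of Theorem B, this one estimate replaces symmetrization, both Hoffmann-Jørgensen inequalities and Talagrand's theorem.

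We also prove the Bernstein bound that we need. The only quoted result is the **Golden–Thompson inequality** [Go, Th]: for self-adjoint matrices $A$ and $B$,

$$
\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B).
$$

### The decomposition

As in [Ad, KZ, JMSW], we truncate at a multiple of $m$. Fix a finite $U\ge2m$ and a variance bound $V$ at level $U$. Let

$$
J=\{k:\|W_k\|>U\}
$$

be the random set of large indices, and define

$$
B_k=W_k\mathbf 1\{k\notin J\},\qquad X=\sum_k(B_k-\mathbb EB_k),\qquad L=\sum_{k\in J}W_k .
$$

Since $\mathbb ES=0$, we have $S=X+L-\mathbb EL$.

## 2. The small summands

The next lemma is known, with better constants [MR]. The proof below combines Oliveira's device of subtracting the variance before applying Golden–Thompson [Ol] with the use of $e^y-1-y$ by Hsu, Kakade and Zhang [HKZ].

**Lemma 1.** *Let $g(x)=\sigma\sqrt{8x}+4Ux$. Then $\mathbb P(\|X\|>g(x))\le3re^{-x}$ for all $x>0$.*

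*Proof.* Let $X_k=B_k-\mathbb EB_k$ and $V_k=\mathbb EX_k^2$. Then $\|X_k\|\le2U$ and $V_k\preceq\mathbb EB_k^2\preceq U^2\,\mathrm{Id}$. In particular, $\sum_kV_k\preceq V$. Set

$$
\theta=\Big(\frac{\sigma}{\sqrt{2x}}+2U\Big)^{-1},\qquad Y_k=\theta X_k-\theta^2V_k,\qquad Y=\sum_kY_k .
$$

Since $\theta\le1/(2U)$, we have $Y_k\preceq\mathrm{Id}$ and

$$
\mathbb EY_k^2=\theta^2V_k+\theta^4V_k^2\preceq\tfrac54\theta^2V_k .
$$

Let $\phi(y)=e^y-1-y\ge0$. The function $\phi(y)/y^2$ is increasing and $\phi(1)<4/5$, so $e^y\le1+y+\frac45y^2$ for $y\le1$. Hence

$$
\mathbb Ee^{Y_k}\preceq\mathrm{Id}-\theta^2V_k+\tfrac45\mathbb EY_k^2\preceq\mathrm{Id}.
$$

By Golden–Thompson and independence,

$$
\mathbb E\operatorname{tr}e^{Y_1+\dots+Y_k}\le\operatorname{tr}\big(\mathbb Ee^{Y_1+\dots+Y_{k-1}}\,\mathbb Ee^{Y_k}\big)\le\mathbb E\operatorname{tr}e^{Y_1+\dots+Y_{k-1}} .
$$

Thus $\mathbb E\operatorname{tr}e^Y\le d$. The dimension cancels when we pass to $\phi$:

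$$
\mathbb E\operatorname{tr}\phi(Y)=\mathbb E\operatorname{tr}e^Y-d+\theta^2\sum_k\operatorname{tr}V_k\le\theta^2\sigma^2r\le2xr .
$$

Our choice of $\theta$ gives $\theta\sigma^2+2x/\theta\le g(x)$. So if $\lambda_{\max}(X)>g(x)$, then $\lambda_{\max}(Y)\ge\theta\lambda_{\max}(X)-\theta^2\sigma^2>2x$, and therefore

$$
\operatorname{tr}\phi(Y)\ge\phi(2x)=2e^x\sinh x-2x\ge2x(e^x-1).
$$

By Markov's inequality, this has probability at most $r/(e^x-1)$. The same argument applies to $-X$. Hence $\alpha=\mathbb P(\|X\|>g(x))$ satisfies $\alpha(e^x-1)\le2r$, which gives $\alpha e^x\le2r+1\le3r$. ∎

## 3. The large summands

Markov's inequality gives $\mathbb P(M>U)\le1/2$. So, given that all indices in a fixed set are large, there is probability at least $1/2$ that no other index is large. The next lemma records this.

**Lemma 2.** *For each $I\subseteq\{1,\dots,n\}$, let $F_I\ge0$ be a measurable function of $(W_k,\varepsilon_k)_{k\in I}$. Then*

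$$
\mathbb E\sum_{I\subseteq J}F_I\le2\,\mathbb EF_J .
$$

*Proof.* For each fixed $I$, independence gives

$$
\mathbb E\big[F_I\mathbf 1\{J=I\}\big]=\mathbb E\big[F_I\mathbf 1\{I\subseteq J\}\big]\;\mathbb P\big(\|W_k\|\le U\text{ for all }k\notin I\big).
$$

The last factor is at least $\mathbb P(M\le U)\ge1/2$. Sum over $I$. ∎

Let $f\ge0$ be measurable. Take $F_{\{k\}}=f(\|W_k\|)$, and $F_I=0$ when $|I|\ne1$. This gives

$$
\mathbb E\sum_{k\in J}f(\|W_k\|)\le2\,\mathbb E\big[f(M)\mathbf 1\{M>U\}\big],\tag{1}
$$

a classical comparison between sums and maxima (compare [LT, Lemma 2.6]). Independence, the inequality $1+y\le e^y$, and (1) applied to $e^f-1$ then give

$$
\mathbb E\exp\Big(\sum_{k\in J}f(\|W_k\|)\Big)\le\exp\Big(2\,\mathbb E\big[(e^{f(M)}-1)\mathbf 1\{M>U\}\big]\Big).\tag{2}
$$

We pass from exponential moments to moments with the calculus inequality

$$
y^s\le\Big(\frac{s}{e\lambda}\Big)^se^{\lambda y}\qquad(y\ge0,\ \ s,\lambda>0).\tag{3}
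$$

Now put

$$
T=\sum_{k\in J}\|W_k\|,\qquad Q=(T-M)_+ .
$$

By (1), $\|\mathbb EL\|\le\mathbb ET\le2m$. Therefore

$$
\|S\|\le\|X\|+2m+\|L\|,\qquad\|L\|\le T\le M+Q.\tag{4}
$$

**Lemma 3.** *For every $p\ge1$, $\ \|Q\|_{2p}\le6c_p\|M\|_p$.*

*Proof.* Write $\eta_k=\|W_k\|\mathbf 1\{k\in J\}$, $N=|J|$ and $N_{jk}=|J\setminus\{j,k\}|$.

If $N\le1$, then $Q=0$. Otherwise, let $j<k$ be the indices of the two largest of $\eta_1,\dots,\eta_n$. Then $Q$ is a sum of $N-1=1+N_{jk}$ terms, each at most $\min(\eta_j,\eta_k)\le\sqrt{\eta_j\eta_k}$. In either case,

$$
Q^{2p}\le\sum_{j<k}\eta_j^p\,\eta_k^p\,(1+N_{jk})^{2p}.
$$

The three factors in each term are independent, and $N_{jk}\le N$. Using (1), we get

$$
\mathbb EQ^{2p}\le\frac12\Big(\sum_k\mathbb E\eta_k^p\Big)^2\,\mathbb E(1+N)^{2p}\le2\,(\mathbb EM^p)^2\,\mathbb E(1+N)^{2p}.
$$

Take $\lambda=\log(ep)$. By (2) with $f\equiv\lambda$,

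$$
\mathbb Ee^{\lambda(1+N)}\le e^\lambda\exp(e^\lambda-1)=pe^{ep}.
$$

Since $2p\le e^p$ and $e<3$, inequality (3) yields

$$
2\,\mathbb E(1+N)^{2p}\le(2c_p/e)^{2p}\cdot2pe^{ep}\le(2c_p/e)^{2p}e^{4p}\le(6c_p)^{2p}.\qquad∎
$$

## 4. Proof of Theorem 1

Take $U=2m$ and $x=t^2/\big(8(\sigma^2+4tm)\big)$. Then $\sigma\sqrt{8x}\le t$ and $8mx\le t/4$, so $g(x)\le5t/4$.

If $t<8m$, then $x<1/4$, so $3re^{-x}>1$ and there is nothing to prove. Let $t\ge8m$. On the event where $\|X\|\le g(x)$, $M\le t$ and $Q\le t/2$, inequality (4) gives

$$
\|S\|\le\frac{5t}4+\frac t4+t+\frac t2=3t .
$$

By Lemma 1, Lemma 3 and Markov's inequality, the complement of this event has probability at most

$$
3re^{-x}+\mathbb P(M>t)+\Big(\frac{12c_p\|M\|_p}{t}\Big)^{2p}.\qquad∎
$$

## 5. Proof of Theorem 2

We may assume $\|M\|_p<\infty$, since otherwise all three terms in the minimum are infinite.

Let $\zeta$ be $\log(3r)$ plus a standard exponential variable. Then $\|\zeta\|_p\le\log(3r)+\Gamma(p+1)^{1/p}\le\ell$. Lemma 1 says that $\|X\|$ is stochastically dominated by $g(\zeta)$. By the inequalities of Minkowski and Jensen,

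$$
\|X\|_p\le\|g(\zeta)\|_p\le g(\|\zeta\|_p)\le\sigma\sqrt{8\ell}+4U\ell .
$$

By (4), it remains to bound $\|L\|_p$ by each of the three terms in the minimum.

**First term.** By (4) and Lemma 3,

$$
\|L\|_p\le\|M\|_p+\|Q\|_{2p}\le7c_p\|M\|_p .
$$

**Second term.** Suppose $a=\|M\|_{\psi_1}$ is finite. Inequality (2) with $f(y)=y/a$ gives $\mathbb Ee^{T/a}\le e^2$. By (3),

$$
\|L\|_p\le\|T\|_p\le(pa/e)\,e^{2/p}\le epa .
$$

**Third term.** We use Hoffmann-Jørgensen's idea [HJ] that a large sum splits into two large pieces. Thanks to Lemma 2, a union bound over the pieces suffices. Put

$$
D_I=\sum_{k\in I}\varepsilon_kW_k,\qquad D^*=\max_{I\subseteq J}\|D_I\|,\qquad u=\tfrac12R_p(U).
$$

Splitting $J$ according to the signs $\varepsilon_k$ shows that $\|L\|\le2D^*$. By the definition of $R_p(U)$ and right-continuity of tail probabilities, $\mathbb P(\|D_J\|>u)\le3^{-p}/8$.

For $s\ge0$, let $A_I(s)$ be the event $\{I\subseteq J,\ \|D_I\|>s\}$. Lemma 2 gives

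$$
\sum_I\mathbb P(A_I(s))\le2\,\mathbb P(\|D_J\|>s).
$$

Suppose that $\|D_H\|>s+M+u$ for some $H\subseteq J$. Choose an inclusion-minimal $I\subseteq H$ with $\|D_I\|>s$. This set is nonempty, and removing one element shows that $\|D_I\|\le s+M$. Hence $\|D_{H\setminus I}\|>u$.

So on the event $\{D^*>s+M+u\}$, both $A_I(s)$ and $A_{I'}(u)$ occur for some disjoint $I,I'$. For fixed disjoint sets these two events are independent. Therefore

$$
\mathbb P(D^*-M-u>s)\le4\,\mathbb P(\|D_J\|>s)\,\mathbb P(\|D_J\|>u)\le3^{-p}\,\mathbb P(D^*>s).
$$

Integrating against $ps^{p-1}\,ds$ gives $\|(D^*-M-u)_+\|_p\le\frac13\|D^*\|_p$, and so

$$
\|D^*\|_p\le\|M\|_p+u+\tfrac13\|D^*\|_p .
$$

The norm $\|D^*\|_p$ is finite because $D^*\le nM$. Rearranging,

$$
\|L\|_p\le2\|D^*\|_p\le3\|M\|_p+\tfrac32R_p(U).\qquad∎
$$
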